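\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WRP}{\mathsf{WRP}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\coarea}{\operatorname{coarea}}
\newcommand{\tailU}{\operatorname{tailU}}
\newcommand{\dom}{\operatorname{dom}}

\title{Bounded or Linear:\\
A Short Proof of the Obstruction to Swapping Area and Dinv}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetry of the $q,t$-Catalan polynomial says that area and dinv can be
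exchanged on the Dyck paths of each semilength.  Baek, Hwang, La, and Yang
showed that no weighted-rank polyregular map ($\WRP$) performs this exchange.
Their proof uses Presburger arithmetic, a counting theorem for
Presburger-definable families, and the geometry of semilinear sets.

We give a short proof that uses none of these.  When a $\WRP$ map is applied to
the words $uv^nz$, the number of up-steps after the first down-step of the
output is, for each $n$, either bounded or at least linear in $n$.  Once the
formulas defining the map are converted into automata, this follows from
Euler's theorem on closed and open trails and from Dickson's lemma.  An
area--dinv swap would make the same number about $\sqrt{2n}$ on the paths
$U(UD)^nD$.  Thus, a $\WRP$ map can exchange the two statistics, while
preserving semilength, on only finitely many of these paths.
\end{abstract}

\section{Introduction}

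\paragraph{Bijections computed by sorting.}

Several bijections of Catalan combinatorics work by attaching numbers to the
steps of a path and then sorting.  The best known is the zeta map, which turns
the statistic $\dinv$ into the statistic $\area$ on the set $\D_n$ of Dyck
paths of semilength $n$~\cite{Haglund2008,ALW2015}.  The polynomial
\[
   C_n(q,t)=\sum_{P\in\D_n}q^{\dinv(P)}t^{\area(P)}
\]
is symmetric in $q$ and $t$, so some bijection of $\D_n$ does more and
exchanges the two statistics.  Can it also be computed by one sort?

\paragraph{The computational model and main results.}

Baek, Hwang, La, and Yang~\cite{BHLY} made this question precise through the
class $\WRP$ of \emph{weighted-rank polyregular maps}.  Such a map uses
formulas of monadic second-order logic ($\MSO$) to select and label tuples of
input positions, called atoms, and then sorts the atoms by integer vectors
that finite automata accumulate along the input.  With paths written as words
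over $\{U,D\}$, the class contains the zeta map.  The central result of their
paper is the following.

\begin{theorem}[No-swap theorem, {\cite[Theorem~1.3]{BHLY}}]
\label{thm:no-swap}
No $\WRP$ map $T$ satisfies
\begin{equation}\label{eq:swap}
   T(P)\in\D_N,\qquad \area(T(P))=\dinv(P),\qquad \dinv(T(P))=\area(P)
\end{equation}
for all $N\ge0$ and all $P\in\D_N$.
\end{theorem}

The purpose of this paper is to give a simpler proof.  As in~\cite{BHLY}, the
arity and the rank dimension of $T$ are arbitrary, $T$ need not be injective,
and nothing is required of it outside the Dyck paths.  The proof gives a
slightly stronger conclusion about the paths
\[
   W_n=U(UD)^nD\in\D_{n+1},\qquad n\ge1.
\]

\begin{theorem}[Failure on almost every $W_n$]
\label{thm:finite}
For each $\WRP$ map $T$, only finitely many of the paths $P=W_n$ lie in the
domain of $T$ and satisfy~\eqref{eq:swap}, where $N=n+1$.
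\end{theorem}

\paragraph{Proof idea.}

Let $\tailU(y)$ count the $U$'s of a word $y$ that have a $D$ somewhere to
their left.  A direct count shows that, if $W_n$ satisfies~\eqref{eq:swap},
then $b=\tailU(T(W_n))$ satisfies
\[
   b(b+1)\le 2n\le b(b+3).
\]
We prove that a $\WRP$ map cannot have this square-root behaviour: there is a
constant $K$ such that $b\le K$ or $b\ge|W_n|/K$ for each $n$.

Each $U$ counted by $b$ is witnessed by just two atoms, namely itself and an
earlier $D$.  We let an automaton read the input with these two atoms marked,
and record how often it uses each transition.  Every record is obtained from
one of finitely many basic records by adding a vector that can be pumped.  If
the length added by a pump determines how far it moves the $U$-atom, then $b$
is bounded.  Otherwise, two pumps add the same length and move the $U$-atom
differently.  Dividing $t$ repetitions between them gives $t+1$ different
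$U$-atoms on a single input of length $O(t)$.

\paragraph{Relation to previous work.}

The paths $W_n$, the statistic $\tailU$, and the observation that a swap sends
$W_n$ to a path of deficit zero all come from~\cite{BHLY}.  Our contribution is
the bounded-or-linear alternative, which replaces both the semilinearity
theorem and the nonsemilinearity argument of that paper.  Counting transitions
and rebuilding a run by Euler's theorem is a standard technique in automata
theory~\cite{SSMH2004}.  Section~\ref{sec:related} gives a fuller comparison.

\paragraph{Outline.}

Sections~\ref{sec:dyck} and~\ref{sec:wrp} contain the definitions.
Section~\ref{sec:gap} proves the bounded-or-linear alternative, and
Section~\ref{sec:main} deduces the two theorems above.
Section~\ref{sec:related} discusses related work and open problems.

\section{Dyck paths and their statistics}\label{sec:dyck}

We write $\N=\{0,1,2,\ldots\}$ and $\Sigma=\{U,D\}$.  A word
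$w=w_1\cdots w_{|w|}$ has positions $1,\ldots,|w|$.

\begin{definition}[Dyck paths]
The set $\D_N$ consists of the words with $N$ letters $U$ and $N$ letters $D$
in which no prefix has more $D$'s than $U$'s.  The \emph{area sequence} of
$P\in\D_N$ is $(a_1,\ldots,a_N)$, where $a_j$ is the number of $U$'s minus the
number of $D$'s strictly before the $j$th $U$.  In particular, $a_1=0$ and
$0\le a_{j+1}\le a_j+1$.
\end{definition}

\begin{definition}[Statistics]
For $P\in\D_N$, put
\begin{gather*}
   \area(P)=\sum_{j=1}^N a_j,\qquad
   \coarea(P)=\binom N2-\area(P)=\sum_{j=1}^N(j-1-a_j),\\
   \dinv(P)=\bigl|\{(i,j):i<j,\ a_i-a_j\in\{0,1\}\}\bigr|.
\end{gather*}
The path is \emph{deficit-zero} if $\dinv(P)=\coarea(P)$.  For any
$y\in\Sigma^*$, let $\tailU(y)$ be the number of $U$'s after the first $D$ of
$y$, and let it be $0$ if $y$ contains no $D$.
\end{definition}

\section{Weighted-rank polyregular maps}\label{sec:wrp}

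We recall the model of~\cite[Section~4]{BHLY}, with $\Sigma$ as both input and
output alphabet.

\subsection{Formulas and marked words}

An $\MSO$ formula on words may compare positions, test their letters, and
quantify over positions and sets of positions.  Given positions
$i_1,\ldots,i_s$ of $w$, not necessarily distinct, the associated \emph{marked
word} has $j$th letter $(w_j,\{r:i_r=j\})$.  We say that position $i_r$ carries
the mark $r$.  The only fact we need about $\MSO$ is the following classical
one.

\begin{theorem}[B\"uchi--Elgot--Trakhtenbrot; see~\cite{Thomas1997}]
\label{thm:bet}
For each $\MSO$ formula $\varphi$ with $s$ free position variables, some
deterministic finite automaton (DFA) over $\Sigma\times2^{\{1,\ldots,s\}}$
accepts exactly the marked words for which
$w\models\varphi(i_1,\ldots,i_s)$.
\end{theorem}

\subsection{Ranks and the model}

\begin{definition}[Rank functions]
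A \emph{rank source} of dimension $d\ge0$ is a DFA over $\Sigma$ with a weight
$\omega(q,a)\in\Z^d$ for each state $q$ and letter $a$.  A
\emph{prefix-additive rank function} of arity $k$ has the form
\begin{equation}\label{eq:rank}
   \kappa^w(i_1,\ldots,i_k)
   =\gamma+\sum_{r=1}^k\Bigl(\,\sum_{j<i_r}\omega_r(q_{r,j},w_j)
        +\beta_r(q_{r,i_r},w_{i_r})\Bigr).
\end{equation}
Here $\gamma\in\Z^d$ is a constant, each $r$ has its own rank source with
weights $\omega_r$ and its own table of corrections $\beta_r(q,a)\in\Z^d$, and
$q_{r,j}$ is the state of the $r$th source after reading $w_1\cdots w_{j-1}$.
\end{definition}

\begin{definition}[$\WRP$ maps]
A \emph{$\WRP$ map} $T\colon\Sigma^*\rightharpoonup\Sigma^*$ is given by a
dimension $d$ and finitely many \emph{copy names} $c$, each with an arity
$k_c\ge1$ and a $d$-dimensional prefix-additive rank function $\kappa_c$ of
that arity.  An \emph{atom} of $w$ is a pair $\alpha=(c,\bar\imath)$, where
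$\bar\imath$ is a $k_c$-tuple of positions.  Its \emph{rank} is
$\kappa(\alpha)=\kappa_c^w(\bar\imath)$.  In addition, $\MSO$ formulas specify:
\begin{enumerate}[label=(\roman*),nosep]
\item the domain $\dom(T)$;
\item for each copy name, which atoms are \emph{selected}, and the \emph{label}
in $\Sigma$ of each selected atom;
\item a strict total \emph{tie-order} $\chi$ on the selected atoms, by one
formula for each pair of copy names.
\end{enumerate}
Write $\alpha'\prec\alpha$ if the first nonzero coordinate of
$\kappa(\alpha)-\kappa(\alpha')$ is positive, or if this difference is zero and
$\chi(\alpha',\alpha)$ holds.  For $w\in\dom(T)$, the word $T(w)$ lists the
labels of the selected atoms in increasing $\prec$-order.
\end{definition}

\begin{example}[The zeta map]
Select two atoms of arity one at the $j$th $U$ of a Dyck path: one with label
$U$ and rank $a_j$, and one with label $D$ and rank $a_j+1$.  Breaking ties
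from left to right gives the zeta map~\cite[Section~5]{BHLY}.  It sends $W_n$
to $UDU^nD^n$, for which $\tailU=n$.
\end{example}

\section{A gap theorem on regular slices}\label{sec:gap}

Throughout this section, fix a $\WRP$ map $T$ and a \emph{regular slice}
$L=\{uv^nz:n\ge0\}$, where $u,v,z\in\Sigma^*$.  We use only that $L$ is regular
and has at most one word of each length.  Our goal is to show that
$\tailU(T(w))$ is bounded or at least linear for $w\in L\cap\dom(T)$.  Two
textbook facts will be needed.
\begin{itemize}
\item \emph{Euler's theorem.}  Consider a finite directed multigraph, with
loops allowed, that is connected when directions are ignored.  It has a walk
from $q_0$ to $q$ using each edge exactly once if and only if out-degree minus
in-degree, as a function on the vertices, equals
$\mathbf 1_{q_0}-\mathbf 1_q$.
\item \emph{Dickson's lemma}~\cite{Dickson1913}.  Every $S\subseteq\N^r$ has a
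finite subset $S_0$ such that each element of $S$ is coordinatewise at least
some element of $S_0$.
\end{itemize}

An \emph{inversion} is a triple $(w,\alpha,\alpha')$ such that
$w\in L\cap\dom(T)$, the atoms $\alpha$ and $\alpha'$ of $w$ are selected with
respective labels $U$ and $D$, and $\alpha'\prec\alpha$.  Thus, for
$w\in L\cap\dom(T)$,
\begin{equation}\label{eq:tail}
   \tailU(T(w))
   =\bigl|\{\alpha:(w,\alpha,\alpha')\text{ is an inversion for some }
        \alpha'\}\bigr|.
\end{equation}

\subsection{First ingredient: counting transitions}

Fix copy names $c,c'$, and put $k=k_c$ and $s=k_c+k_{c'}$.  Encode a triple
$(w,\alpha,\alpha')$ with $\alpha=(c,(i_1,\ldots,i_k))$ and
$\alpha'=(c',(i_{k+1},\ldots,i_s))$ by marking $w$ at $i_1,\ldots,i_s$.  Let
$M$ be the product of the following automata, the first two of which exist by
Theorem~\ref{thm:bet} and the regularity of $L$:
\begin{enumerate}[label=(\alph*),nosep]
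\item a DFA accepting exactly the encodings that meet every requirement for an
inversion except possibly $\alpha'\prec\alpha$;
\item a DFA accepting exactly the encodings for which $\chi(\alpha',\alpha)$
holds;
\item the rank sources of $\kappa_c$ and $\kappa_{c'}$, numbered $1,\ldots,s$,
which ignore the marks;
\item a DFA whose state is the set of marks read so far.
\end{enumerate}
Let $q_0$ be the initial state of $M$ and let $E$ be its set of transitions.
The \emph{count vector} of a run, or of the triple whose encoding it reads, is
the vector $x\in\N^E$ in which $x_e$ is the number of uses of $e$.  The input
length is then $\ell(x)=\sum_{e\in E}x_e$.

\begin{lemma}[Positions and ranks from counts]\label{lem:affine}
There are a linear map $\pi\colon\Z^E\to\Z^k$ and an affine map
$\Delta\colon\Z^E\to\Z^d$ such that every triple as above, with count vector
$x$, satisfies
\[
   \pi(x)=(i_1,\ldots,i_k),\qquad \Delta(x)=\kappa(\alpha)-\kappa(\alpha').
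\]
\end{lemma}

\begin{proof}
Let $E_r$ be the set of transitions leaving a state whose component~(d) does
not contain $r$.  The run uses a transition of $E_r$ precisely at the positions
$1,\ldots,i_r$.  Hence $i_r=\sum_{e\in E_r}x_e$, which defines $\pi$.

Suppose that $e\in E_r$ reads the letter $a$, together with some marks, while
the $r$th source is in state $q$.  Put $g_r(e)=\beta_r(q,a)$ if $r$ is among
these marks, and $g_r(e)=\omega_r(q,a)$ otherwise.  The contribution of $i_r$
to its rank function~\eqref{eq:rank} is $\sum_{e\in E_r}g_r(e)x_e$.  Both ranks
are therefore affine in $x$.
\end{proof}

\subsection{Second ingredient: pumping count vectors}

Put $\Phi(x)=(x,\Delta(x))\in\Z^E\times\Z^d$.  The \emph{type} of an inversion
with count vector $x$ consists of its two copy names, the last state of its run
in the corresponding automaton $M$, and the sign ($-$, $0$, or $+$) of each
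coordinate of $\Phi(x)$.  There are finitely many types.

Fix a type, and let $X\subseteq\N^E$ be the set of count vectors of the
inversions of that type.  Call $h\in\N^E$ a \emph{pump} if $y+h\in X$ for every
$y\in X$.

\begin{lemma}[Finitely many bases]\label{lem:pump}
There is a finite set $B\subseteq X$ such that every $x\in X$ equals $m+h$ for
some $m\in B$ and some pump $h$.
\end{lemma}

\begin{proof}
Take absolute values and inequalities coordinatewise.  By Dickson's lemma,
there is a finite $B\subseteq X$ such that each $x\in X$ satisfies
$|\Phi(m)|\le|\Phi(x)|$ for some $m\in B$.  Then $h=x-m$ lies in $\N^E$.  Given
$y\in X$, we show that $y+h\in X$.

\medskip
\noindent\emph{The signs are preserved.}
As $\Phi$ is affine,
\[
   \Phi(y+h)=\Phi(y)+\bigl(\Phi(x)-\Phi(m)\bigr).
\]
The vectors $\Phi(m),\Phi(x),\Phi(y)$ have the same signs, and
$|\Phi(m)|\le|\Phi(x)|$.  Each coordinate of the bracket is therefore zero or
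has the sign of that coordinate of $\Phi(y)$.  So $\Phi(y+h)$ has the same
signs as $\Phi(y)$.  In particular, $y+h$ and $y$ have the same support.

\medskip
\noindent\emph{The vector comes from a run.}
Let $q$ be the last state prescribed by the type.  Form the multigraph with
$(y+h)_e$ copies of each transition $e$, omitting isolated states.  It is
connected, since its support is that of a run.  Out-degree minus in-degree is
linear in the edge multiplicities.  It equals $\mathbf 1_{q_0}-\mathbf 1_q$ for
each of $y$, $x$, and $m$, and hence also for $y+x-m$.  Euler's theorem gives a
run of $M$ from $q_0$ to $q$ with count vector $y+h$.

\medskip
\noindent\emph{The run reads an inversion.}
Because the run ends in $q$, the automaton~(a) accepts its input, which thus
encodes a triple $(w,\alpha,\alpha')$ meeting every requirement except possibly
$\alpha'\prec\alpha$.  By Lemma~\ref{lem:affine}, this last requirement depends
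only on the signs of $\Delta$ and on the last state of the automaton~(b).  Both
are the same as for $y$.  The triple is therefore an inversion of the given
type.
\end{proof}

\subsection{Combining the two ingredients}

\begin{theorem}[Bounded or linear]\label{thm:gap}
There is a constant $K\ge1$ such that every $w\in L\cap\dom(T)$ satisfies
\[
   \tailU(T(w))\le K\qquad\text{or}\qquad\tailU(T(w))\ge|w|/K.
\]
\end{theorem}

\begin{proof}
For a type $\tau$, with $X$, $B$, and $\pi$ as above, put
\[
   f_\tau(N)=\bigl|\{\pi(x):x\in X,\ \ell(x)=N\}\bigr|.
\]
Since $w$ is the only word of its length in $L$, the number $f_\tau(|w|)$
counts the atoms $\alpha$ of $w$ that occur in an inversion
$(w,\alpha,\alpha')$ of type $\tau$.  By~\eqref{eq:tail},
\[
   \max_\tau f_\tau(|w|)\le\tailU(T(w))\le\sum_\tau f_\tau(|w|).
\]
It suffices to find, for each $\tau$, a constant $K_\tau\ge1$ such that
$f_\tau(N)\le K_\tau$ or $f_\tau(N)\ge N/K_\tau$ for each $N$.  We may then
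take $K=1+\sum_\tau K_\tau$.

\medskip
\noindent\emph{Case 1: pumps with equal values of $\ell$ have equal values of
$\pi$.}
Let $x\in X$ have $\ell(x)=N$, and write $x=m+h$ as in Lemma~\ref{lem:pump}.
The base $m$ determines $\ell(h)=N-\ell(m)$, hence $\pi(h)$, and hence
$\pi(x)$.  Thus, $f_\tau(N)\le|B|$ for all $N$.

\medskip
\noindent\emph{Case 2: there are pumps $h,h'$ with $\ell(h)=\ell(h')=p$ and
$\pi(h)\ne\pi(h')$.}
Here $p>0$, since $h$ and $h'$ are distinct nonnegative vectors.  For each
residue modulo $p$ attained by $\ell$ on $X$, choose $y\in X$ with the least
value of $\ell(y)$ in that residue class.  Let $K_\tau$ be the maximum of $p$
and these finitely many values.  If $f_\tau(N)>0$, then $N=\ell(y)+tp$ for a
chosen $y$ and some $t\in\N$.  The vectors
\[
   y+ih+(t-i)h',\qquad i=0,1,\ldots,t,
\]
all lie in $X$ and have $\ell=N$.  Their images under $\pi$ form an arithmetic
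progression with nonzero difference $\pi(h)-\pi(h')$.  Hence
$f_\tau(N)\ge t+1\ge N/K_\tau$.
\end{proof}

\section{The paths \texorpdfstring{$W_n$}{Wn} and the no-swap theorem}
\label{sec:main}

It remains to show that a swap would place $\tailU$ inside the gap.  The
deficit-zero paths are completely known; see~\cite{LLL2018}
and~\cite[Section~8]{BHLY}, where their classification is also traced to
Ammar's thesis.  We need only an estimate, which we prove by shortening the
count in~\cite[Appendix~C]{BHLY}.

\begin{lemma}[Square-root tails]\label{lem:sqrt}
Let $P\in\D_N$ be deficit-zero, with $N\ge1$, and let $b=\tailU(P)$.  Then
\[
   b(b+1)\le2\coarea(P)\le b(b+3).
\]
\end{lemma}

\begin{proof}
The number of pairs $i<j$ not counted by $\dinv$ is
$\binom N2-\dinv(P)=\sum_j a_j$.  For each $j$, the values $0,\ldots,a_j-1$ all
occur among $a_1,\ldots,a_{j-1}$, and one occurrence of each already gives
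$a_j$ uncounted pairs $(i,j)$.  So there are no other uncounted pairs.  This
means that, among $a_1,\ldots,a_{j-1}$,
\begin{enumerate}[label=(\roman*),nosep]
\item no value exceeds $a_j+1$, and
\item no value smaller than $a_j$ is repeated.
\end{enumerate}

Put $r=N-b$.  The path begins with $U^rD$, so $a_j=j-1$ for $j\le r$.  Now let
$r<j\le N$.  Since $a_r=r-1$, property~(i) gives $a_j\ge r-2$.  The entry
$a_{r+1}$ is at most $r-1$ and thus repeats an earlier value, so~(ii) gives
$a_j\le a_{r+1}\le r-1$ for $j>r+1$ as well.  Consequently, in
$\coarea(P)=\sum_j(j-1-a_j)$, the first $r$ terms vanish and the term with
$j=r+i$ equals $i$ or $i+1$.  Summing over $1\le i\le b$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:no-swap} and~\ref{thm:finite}]
Let $K$ be given by Theorem~\ref{thm:gap} for $T$ and the slice with $u=U$,
$v=UD$, and $z=D$.  The area sequence of $W_n$ is a $0$ followed by $n$ entries
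$1$, so $\area(W_n)=n$ and $\dinv(W_n)=\binom n2$.  If $W_n$
satisfies~\eqref{eq:swap}, then
\[
   \coarea(T(W_n))=\binom{n+1}2-\binom n2=n=\dinv(T(W_n)).
\]
By Lemma~\ref{lem:sqrt}, the number $b=\tailU(T(W_n))$ satisfies
$b(b+1)\le2n\le b(b+3)$.

Theorem~\ref{thm:gap} gives $b\le K$ or $2n+2\le Kb$.  In the second case
$b^2\le2n<Kb$, so $b\le K$ in both cases.  Therefore $2n\le K(K+3)$.  This
proves Theorem~\ref{thm:finite}, and with it Theorem~\ref{thm:no-swap}.
\end{proof}

\section{Related work and open problems}\label{sec:related}

The only earlier proof of Theorem~\ref{thm:no-swap} known to us is that of
Baek, Hwang, La, and Yang~\cite[Sections~7 and~8]{BHLY}, which also begins with
Theorem~\ref{thm:bet}.  They describe a $\WRP$ map on a slice by Presburger
formulas.  Using the Ginsburg--Spanier theorem~\cite{GS1966} and Woods'
counting theorem~\cite{Woods2015}, they show that the numbers of $U$'s before
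and after the first $D$ form a semilinear set of pairs.  They then compute the
set of pairs forced by a swap and exclude it by studying lower envelopes of
semilinear sets.  Their Lean development replaces Woods' theorem by a direct
counting argument, but still proceeds through semilinearity.

Two choices account for the shorter proof here.  First, we never locate the
first $D$ of the output or count the $U$'s before it.  Those tasks quantify
over all atoms, whereas~\eqref{eq:tail} asks only for a witness, and a witness
can be pumped.  Second, we need $\tailU$ only up to a constant factor.  An atom
may therefore be counted under several types, and no exact counting is
required.  We do not reprove the other results of~\cite{BHLY}, such as the
exclusion of the inverse zeta map from $\WRP$.

The tools of Section~\ref{sec:gap} are classical.  Count vectors go back to
Parikh~\cite{Parikh1966}, and their description as connected flows appears in
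work of Seidl, Schwentick, Muscholl, and Habermehl~\cite{SSMH2004}.  Automata
with arithmetic tests on such counts are the Parikh automata of Klaedtke and
Rue\ss~\cite{KR2003}; see also~\cite{CFM2011}.  Lemma~\ref{lem:pump} adapts the
usual decomposition of a nonnegative solution of a linear system into a minimal
solution and a homogeneous one.  Dividing repetitions between two pumps is
familiar from the study of ambiguity in finite automata~\cite{WS1991} and of
growth rates of $\MSO$ queries and polyregular
maps~\cite{Bojanczyk2022,GLN2025}.  In Theorem~\ref{thm:gap}, the pumps must
also preserve a comparison of unbounded ranks, which is why Dickson's lemma is
applied to $|\Phi(x)|$ and not only to $x$.

Since~\cite{BHLY} appeared, explicit bijections exchanging area and dinv have
been constructed by Hawkes~\cite{Hawkes2026} and by Baek, Hwang, La, and
Yang~\cite{BHLYbijection}, both through the Garsia--Milne involution principle.
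By Theorem~\ref{thm:finite}, a $\WRP$ map agrees with either bijection on only
finitely many of the paths $W_n$.

\paragraph{Open problems.}
The argument leaves two questions.
\begin{enumerate}[label=(\arabic*)]
\item Can a composite of finitely many $\WRP$ maps exchange area and dinv?
This is related to the question about successive sorts
in~\cite[Section~11]{BHLY}.  Lemma~\ref{lem:affine} applies only to ranks
computed on the original input.
\item Is there an equally short pumping proof that the inverse zeta map lies
outside $\WRP$?  The proof in~\cite{BHLY} counts the $U$'s before the first
$D$, which Theorem~\ref{thm:gap} does not control.
\end{enumerate}

\section*{Declaration of AI use}
This paper was written by the AI model Claude.  Its proofs have not been
machine-checked.

\begin{thebibliography}{99}

\bibitem{ALW2015}
D.~Armstrong, N.~A. Loehr, and G.~S. Warrington.
Sweep maps: a continuous family of sorting algorithms.
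\emph{Adv. Math.}, 284:159--185, 2015.

\bibitem{BHLY}
J.~Baek, B.-H. Hwang, J.~La, and H.~Yang.
A computational obstruction to swapping area and dinv: an automata-theoretic
view of the $q,t$-Catalan symmetry.
arXiv:2609.05005, 2026.

\bibitem{BHLYbijection}
J.~Baek, B.-H. Hwang, J.~La, and H.~Yang.
An area--dinv bijection for the $(q,t)$-Catalan polynomial.
arXiv:2612.06069, 2026.

\bibitem{Bojanczyk2022}
M.~Boja\'nczyk.
On the growth rate of polyregular functions.
arXiv:2212.11631, 2022.

\bibitem{CFM2011}
M.~Cadilhac, A.~Finkel, and P.~McKenzie.
On the expressiveness of Parikh automata and related models.
arXiv:1101.1547, 2011.

\bibitem{Dickson1913}
L.~E. Dickson.
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct
prime factors.
\emph{Amer. J. Math.}, 35:413--422, 1913.

\bibitem{GLN2025}
P.~Gallot, N.~Lhote, and L.~T.~D. Nguy\^en.
The structure of polynomial growth for tree automata/transducers and MSO set
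queries.
arXiv:2501.10270, 2025.

\bibitem{GS1966}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
\emph{Pacific J. Math.}, 16:285--296, 1966.

\bibitem{Haglund2008}
J.~Haglund.
\emph{The $q,t$-Catalan Numbers and the Space of Diagonal Harmonics}.
University Lecture Series 41, American Mathematical Society, 2008.

\bibitem{Hawkes2026}
G.~Hawkes.
A combinatorial proof of area and dinv symmetry on Dyck paths.
arXiv:2611.40274, 2026.

\bibitem{KR2003}
F.~Klaedtke and H.~Rue\ss.
Monadic second-order logics with cardinalities.
In \emph{ICALP 2003}, LNCS 2719, pages 681--696. Springer, 2003.

\bibitem{LLL2018}
K.~Lee, L.~Li, and N.~A. Loehr.
A combinatorial approach to the symmetry of $q,t$-Catalan numbers.
\emph{SIAM J. Discrete Math.}, 32:191--232, 2018.

\bibitem{Parikh1966}
R.~J. Parikh.
On context-free languages.
\emph{J. ACM}, 13:570--581, 1966.

\bibitem{SSMH2004}
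H.~Seidl, T.~Schwentick, A.~Muscholl, and P.~Habermehl.
Counting in trees for free.
In \emph{ICALP 2004}, LNCS 3142, pages 1136--1149. Springer, 2004.

\bibitem{Thomas1997}
W.~Thomas.
Languages, automata, and logic.
In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer,
1997.

\bibitem{WS1991}
A.~Weber and H.~Seidl.
On the degree of ambiguity of finite automata.
\emph{Theoret. Comput. Sci.}, 88:325--349, 1991.

\bibitem{Woods2015}
K.~Woods.
Presburger arithmetic, rational generating functions, and quasi-polynomials.
\emph{J. Symb. Log.}, 80:433--449, 2015.

\end{thebibliography}
\end{document}
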